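\documentclass[preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathop{\mathbb{E}}}
\begin{document}
\title{Maximal symmetry of the Wigner function on a lattice of even size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a lattice of even size, no Wigner function is covariant under all linear canonical transformations. We determine how much covariance is possible. For one degree of freedom of dimension $N=2^k\ge4$, the largest covariance group has order $3N$. The maximum is $\max(12,N)$ if the marginal distributions along the axes are correct, and $12$ if they are correct along all tilted lines. These values give the answer for every even $N$. For $n$ qubits the order never exceeds $130\cdot2^{n^2+n}$, about the square root of the order of the symplectic group. For large $n$ the largest covariance group is the unitary group $GU(n,2)$, and it is unique up to conjugation.
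\end{abstract}
\maketitle

\section{Introduction}

A quantum state $\hat\rho$ can be represented by a function on phase space, the Wigner function \cite{wigner},
\[
W(x)={\rm Tr}[\hat\Delta(x)\hat\rho],
\]
where $\hat\Delta(x)$ is called the Fano operator. We consider $n$ degrees of freedom with $N$ states each, so that the phase space is the lattice $V=\ZZ_N^{2n}$ of points $x=(q,p)$. We put $\omega=e^{2\pi i/N}$ and
\[
X^a|q\rangle=|q+a\rangle,\qquad Z^b|q\rangle=\omega^{b\cdot q}|q\rangle,\qquad
|p\rangle=N^{-n/2}\sum_q\omega^{q\cdot p}|q\rangle .
\]
The symplectic product of $u=(u_1,u_2)$ and $v=(v_1,v_2)$ is $[u,v]=u_2\cdot v_1-u_1\cdot v_2$. The following conditions on the Fano operator are standard.

\vspace{3mm}
\noindent (a) The marginals along the axes are correct: $\sum_p\hat\Delta(q,p)=|q\rangle\langle q|$ and $\sum_q\hat\Delta(q,p)=|p\rangle\langle p|$.

\noindent (b) The Wigner function is real and normalized: $\hat\Delta(x)^\dagger=\hat\Delta(x)$ and $\sum_x\hat\Delta(x)=1$.

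\noindent (c) The Fano operators form an orthogonal basis: ${\rm Tr}[\hat\Delta(x)\hat\Delta(y)]=N^{-n}\delta_{x,y}$.

\noindent (d) Conjugation by $X^{y_1}Z^{y_2}$ takes $\hat\Delta(x)$ to $\hat\Delta(x+y)$.

\noindent (e) For $n=1$, the marginals along all tilted lines are correct. That is, for each $u$ of order $N$ there is a phase multiple of $X^{u_1}Z^{u_2}$ whose eigenprojection for the eigenvalue $\omega^j$ is the sum of $\hat\Delta(x)$ over the line $[u,x]=j$, for every $j\in\ZZ_N$.
\vspace{3mm}

\noindent By a Wigner function we always mean one satisfying (b), (c) and (d). Conditions (a) and (e) are optional, and we shall see that (e) implies (d). The \emph{covariance group} $G$ consists of the matrices $g\in Sp(2n,\ZZ_N)$ for which some unitary operator $U$ gives
\begin{equation}
U\hat\Delta(x)U^{-1}=\hat\Delta(gx)\qquad(x\in V).
\label{cov}
\end{equation}

When $N$ is odd, the function of Wootters \cite{wootters} and Cohendet {\it et al.} \cite{cohendet} is covariant under the whole symplectic group, for any $n$ \cite{gross}. Horibe, Takami, Hashimoto and Hayashi \cite{horibe} imposed full covariance for $n=1$ in order to secure the marginals along tilted lines. They found that it singles out this function for odd $N$ and cannot hold for even $N$. Zhu \cite{zhu} excluded full covariance in every even prime power dimension, and Raussendorf {\it et al.} \cite{rozf} excluded it for all even $N$ and all $n$. Leonhardt's construction \cite{leonhardt} escapes these results by using a larger lattice, on which (c) fails.

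Without full covariance there are many solutions for even $N$. Chaturvedi, Mukunda and Simon \cite{cms} constructed solutions of (e), and Antonopoulos and Menicucci \cite{am} recently parametrized all solutions of (b)--(d) for $n=1$. Covariance under particular subgroups has been used for real states of qubits \cite{delfosse} and for two qubits \cite{wootters2}. To our knowledge, however, the largest possible covariance group has not been determined.

In this paper we determine it for the two basic families of even lattices.

\vspace{3mm}
\noindent {\bf (A)} {\it Let $n=1$ and $N=2^km$ with $m$ odd. The largest order of $G$ is $\gamma\,|SL(2,\ZZ_m)|$, where for $k\ge2$
\begin{equation}
\gamma=\begin{cases}
3\cdot2^k & \text{among all Wigner functions},\\
\max(12,2^k) & \text{among those satisfying (a)},\\
12 & \text{among those satisfying (e)}.
\end{cases}
\label{resA}
\end{equation}
For $k=1$ we have $\gamma=3$ in all three cases.}

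\vspace{3mm}
\noindent {\bf (B)} {\it Let $N=2$. For every $n$ and every Wigner function,
\begin{equation}
|G|\le130\cdot2^{n^2+n}.
\label{resB}
\end{equation}
There is an $n_0$ such that, for $n\ge n_0$, every covariance group of order at least $2^{n^2-n/5}$ is conjugate to $GL(n,2)$, $SU(n,2)$ or $GU(n,2)$. The largest order is then $|GU(n,2)|\approx1.21\cdot2^{n^2}$, and it is attained by a Wigner function satisfying (a).}
\vspace{3mm}

\noindent For comparison, $|SL(2,\ZZ_{2^k})|=\frac34\,8^k$ and $|Sp(2n,\ZZ_2)|\approx0.69\cdot2^{2n^2+n}$.

We first rewrite the conditions in terms of a multiplication table. Then we derive (A) in Sec.~\ref{sec:one} and (B) in Sec.~\ref{sec:qubits}.

\section{The Wigner function on a lattice}

\subsection{Behavior of the Fano operator under linear transformations}

We introduce the Fourier transform
\begin{equation}
T_u=\sum_{x\in V}\omega^{[u,x]}\hat\Delta(x).
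\end{equation}
Condition (d) says that $T_u$ is a multiple of $X^{u_1}Z^{u_2}$, and (c) says that the factor has modulus one. The other conditions become
\begin{align*}
{\rm (a)}:&\quad T_{(u_1,0)}=X^{u_1},\qquad T_{(0,u_2)}=Z^{u_2},\\
{\rm (b)}:&\quad T_0=1,\qquad T_{-u}=T_u^\dagger,\\
{\rm (e)}:&\quad T_{au}=(T_u)^a\quad\text{for all $u\in V$ and all integers $a$}.
\end{align*}
For the last line we used the fact that every vector is a multiple of a vector of order $N$. The same fact shows that (e) implies (d).

A Wigner function is thus a choice of phases for the displacement operators. Its multiplication table $\beta$ is defined by
\begin{equation}
T_uT_v=\beta(u,v)T_{u+v},\qquad\text{so that}\qquad\beta(u,v)=\omega^{[u,v]}\beta(v,u).
\label{beta}
\end{equation}
A shift of the origin multiplies $T_u$ by a character of $V$ and leaves $\beta$ unchanged. In particular, a solution of (e) satisfies (a) after such a shift.

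Equation~(\ref{cov}) is equivalent to $UT_uU^{-1}=T_{gu}$. Such a $U$ exists exactly when $T_u\mapsto T_{gu}$ is an automorphism of the matrix algebra, since this map already preserves adjoints. Hence
\begin{equation}
G=\{g:\ \beta(gu,gv)=\beta(u,v)\ \text{for all }u,v\}.
\label{G}
\end{equation}
This is the cocycle description of covariance used in Ref.~\cite{rozf}. From Eqs.~(\ref{beta}) and (\ref{G}) we obtain a simple rule:
\begin{equation}
g\in G,\quad gu=v,\quad gv=u\qquad\Longrightarrow\qquad[u,v]=0.
\label{swap}
\end{equation}

\subsection{The Fano operator associated with a bilinear form}
\label{sec:bil}

Our examples start from bilinear multiplication tables, which are familiar from the Weil representation in characteristic two \cite{gh}. Let $N$ be even. For a linear map $J$ of $V$, define $J^*$ by $[Ju,v]=[u,J^*v]$, and suppose that $J+J^*=1$. We put
\[
C(u,v)=[u,Jv],\qquad Q(u)=C(u,u).
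\]
Then $C(u,v)-C(v,u)=[u,v]$, so $C(u,v)-u_2\cdot v_1$ is symmetric. Represent it by a symmetric integer matrix $S$. The operators $E_u=e^{-i\pi u\cdot Su/N}X^{u_1}Z^{u_2}$ depend only on $u$ modulo $N$ and satisfy $E_uE_v=\omega^{C(u,v)}E_{u+v}$.

Now choose phases with
\begin{equation}
\sigma_0=1,\qquad\sigma_{-u}=\sigma_u,\qquad\sigma_u^2=\omega^{Q(u)}.
\label{sigma}
\end{equation}
Then $T_u=\sigma_uE_u$ satisfies (b)--(d), and
\begin{equation}
\beta(u,v)=\sigma_u\sigma_v\sigma_{u+v}^{-1}\,\omega^{C(u,v)}.
\label{bilbeta}
\end{equation}

\subsection{Separation of the odd factor}
\label{sec:odd}

Let $N=2^km$ with $m$ odd. Then $V=mV\oplus2^kV$, and the symplectic group is the product of $Sp(2n,\ZZ_{2^k})$ and $Sp(2n,\ZZ_m)$. After the momentum is rescaled by an odd number, the operators $T_u$ with $u\in mV$ obey the commutation rule for the modulus $2^k$. They define a Wigner function for that modulus, which inherits (a) and (e). By Eq.~(\ref{G}), its covariance group $G'$ contains the first component of every $g\in G$. Therefore $|G|\le|G'|\,|Sp(2n,\ZZ_m)|$.

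Conversely, the standard Wigner function for the modulus $m$ has $\beta(u,v)=e^{i\pi(m+1)[u,v]/m}$. It is fully covariant and has all the correct marginals, so its tensor product with a Wigner function for the modulus $2^k$ attains this bound. Thus we may assume $N=2^k$ from now on.

\section{The Wigner function for one degree of freedom}
\label{sec:one}

\subsection{Restrictions on the covariance group}

Let $n=1$. If $g\in G$ and $g^2=1$, then $g$ exchanges $u$ and $gu$, and Eq.~(\ref{swap}) gives $[u,gu]=0$ for all $u$. Taking $u=(1,0)$, $(0,1)$ and $(1,1)$, we see that $g$ is a scalar matrix.

For $N=2$ this shows that $G\subset SL(2,\ZZ_2)\cong S_3$ has no element of order two, so $|G|\le3$. The choice $T_u=1,X,Y,Z$ satisfies (a) and (e), and it is invariant under the cyclic permutation of the Pauli matrices. This settles $k=1$. In the rest of this section $k\ge2$.

Let $\Gamma_j$ be the group of matrices in $SL(2,\ZZ_N)$ congruent to $1$ modulo $2^j$, and let $\pm G$ be the group generated by $G$ and $-1$. We show that
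\begin{equation}
h=1+2^jA\in\pm G,\quad1\le j\le k-1\qquad\Longrightarrow\qquad A\equiv0\ \text{or}\ 1\pmod2.
\label{layer}
\end{equation}
For $j=k-1$ we have $h^2=1$, so $h$ is a scalar and the claim holds. For smaller $j$ we use downward induction. The condition $\det h=1$ makes the trace of $A$ even, so $A^2$ is a scalar modulo $2$ by the Cayley--Hamilton identity. Since
\begin{equation}
h^2=1+2^{j+1}(A+2^{j-1}A^2)
\label{square}
\end{equation}
belongs to $G$, the matrix $A+2^{j-1}A^2$ is a scalar modulo $2$. Hence so is $A$.

By Eq.~(\ref{layer}), each of the $k-1$ quotients $(\pm G\cap\Gamma_j)/(\pm G\cap\Gamma_{j+1})$ has order at most two. Writing $\bar G\subset S_3$ for the reduction of $G$ modulo $2$, we get
\begin{equation}
|{\pm G}\cap\Gamma_1|\le N/2,\qquad|G|=|\bar G|\,|G\cap\Gamma_1|\le3N.
\label{3N}
\end{equation}

We need two more consequences of Eq.~(\ref{layer}). Put $z=1+N/2$.

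\vspace{2mm}
\noindent (i) {\it If $G\cap\Gamma_2$ is nontrivial, it contains $z$. If its order is at least four, it also contains a matrix $1+(N/4)A$ with $A\equiv1\pmod2$.} Indeed, for $j\ge2$ the squaring in Eq.~(\ref{square}) raises $j$ by one and preserves $A$ modulo $2$. In the second case we can start from some $j\le k-2$.

\vspace{2mm}
\noindent (ii) {\it If $|\bar G|$ is even, then $-1\in G$.} Take $g\in G$ whose reduction has order two. Its trace $t$ is even, and $-g^2=1-tg$ lies in $\pm G$. Since $g$ is not a scalar modulo $2$, Eq.~(\ref{layer}) forces $t=0$ in $\ZZ_N$. Thus $g^2=-1$.

\subsection{The covariance group under the marginal conditions}

For $N=4$, Eq.~(\ref{3N}) already gives $|G|\le12$, so we assume $k\ge3$. For integer vectors $u$ we define $D_u=e^{i\pi u_1u_2/N}X^{u_1}Z^{u_2}$. These operators satisfy
\begin{equation}
D_uD_v=e^{i\pi[u,v]/N}D_{u+v},\qquad D_{u+Nv}=(-1)^{[u,v]}D_u.
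\label{D}
\end{equation}
We write $T_u=\omega^{f(u)}D_u$, where $f$ is real and defined modulo $N$, and we put
\[
\delta(u,v)=f(u)+f(v)-f(u+v).
\]
Represent $g\in G$ by an integer matrix of determinant $1+\epsilon N$. Then Eq.~(\ref{G}) reads
\begin{equation}
\delta(gu,gv)-\delta(u,v)\equiv\frac N2\,\epsilon\,[u,v]\pmod N.
\label{delta}
\end{equation}

Call a vector $u$ \emph{good} if $T_{au}=(T_u)^a$ for all integers $a$. For a good vector, $f(u)$ is an integer and $f(au)\equiv af(u)$, because $D_{au}=(D_u)^a$ and $(D_u)^N=1$. Goodness is preserved by $G$ and by $u\mapsto-u$.

Suppose that $u$, $v$ and $u+v$ are good and that $[u,v]$ is odd. We abbreviate the integer $\delta(u,v)$ to $\delta$ and apply Eq.~(\ref{delta}) to two scalar matrices. For $g=-1$ we have $\epsilon=0$, so $2\delta\equiv0$ and $\delta$ is even. For $g=z$ the number $\epsilon=1+N/4$ is odd, so $(N/2)\delta\equiv N/2$ and $\delta$ is odd. Therefore $G$ cannot contain both $-1$ and $z$.

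If in addition $|\bar G|$ is even, then $-1\in G$ by (ii), so $z\notin G$ and $G\cap\Gamma_2$ is trivial by (i). In this case $|G|\le6\cdot2=12$.

Now assume condition (e). Every vector is good, so the above vectors $u,v$ exist, and only odd $|\bar G|$ remains to be considered. Suppose that $|G\cap\Gamma_2|\ge4$. By (i), $G$ contains $z$ and a matrix $g=a+(N/2)B$ with $a=1+N/4$ and $B$ an integer matrix. Equation~(\ref{D}) shows that $f(2y+Ny')\equiv f(2y)$, so
\[
2f(gy)\equiv f(2ay+NBy)\equiv2af(y)\pmod N
\]
for every $y$. Doubling Eq.~(\ref{delta}) then gives $2(a-1)\delta\equiv0$, so $\delta$ is even. This contradicts $z\in G$. Hence $|G\cap\Gamma_2|\le2$ and $|G|\le3\cdot2\cdot2=12$.

Next assume only condition (a). If $|\bar G|\le2$, then $|G|\le N$ by Eq.~(\ref{3N}). Otherwise $G$ contains an element $R$ of order three. Its reduction has no eigenvector, so $R-1$ is invertible and $R^2+R+1=0$. The vectors $u=(1,0)$, $v=Ru$ and $u+v\equiv-R^2u$ are good, and $[u,v]$ is odd. For $|\bar G|=6$ we therefore have $|G|\le12$.

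For $|\bar G|=3$, suppose that $G\cap\Gamma_1$ has order $N/2$. By Eq.~(\ref{3N}) it equals $\pm G\cap\Gamma_1$, so it contains $-1$. By (i) it also contains $z$, which is impossible. Hence $|G|\le3N/4$.

Thus $|G|\le12$ under (e), and $|G|\le\max(12,N)$ under (a).

\subsection{The Fano operators which attain the bounds}

We use the construction of Sec.~\ref{sec:bil}. For $n=1$ the condition $J+J^*=1$ says that $J$ has trace one. We make two choices.

First, take $J={\rm diag}(1,0)$. The matrices ${\rm diag}(a,a^{-1})$ and the maps $w(u_1,u_2)=(au_2,-a^{-1}u_1)$, with $a$ odd, form a group of order $N$.

Second, identify $V$ with the ring $\ZZ_N[\zeta]$, where $\zeta^2+\zeta+1=0$, and let $J$ be multiplication by $-\zeta$. A bar denotes the conjugation $\zeta\mapsto\zeta^2$. By Hensel's lemma, the norm $\lambda\bar\lambda$ maps the $3N^2/4$ units onto the $N/2$ units of $\ZZ_N$. Hence the maps $u\mapsto\lambda u$ with $\lambda\bar\lambda=1$ and the maps $w(u)=\lambda\bar u$ with $\lambda\bar\lambda=-1$ form a subgroup of $SL(2,\ZZ_N)$ of order $3N$. Norm-one groups of this kind also appear as the symmetries of quantized cat maps \cite{kr}.

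For both choices, the elements of the first kind include $-1$, commute with $J$ and preserve $C$. The elements $w$ of the second kind satisfy $w^2=-1$ and $Jw=w(1-J)$, so that
\[
C(wu,wv)=-C(v,u),\qquad Q(wu)=-Q(u).
\]
A vector fixed by such a $w$ has $u=-u$. It is then a multiple of $N/2$, and $Q(u)=0$.

We can therefore solve Eq.~(\ref{sigma}) orbit by orbit as follows. We put $\sigma_u=1$ if $Q(u)=0$. On each other orbit we choose a square root at one point and extend it by $\sigma_{gu}=\sigma_u$ for $g$ of the first kind and $\sigma_{wu}=\sigma_u^{-1}$ for $w$ of the second kind. The table (\ref{bilbeta}) is clearly invariant under the first kind. For the second kind,
\[
\frac{\beta(wu,wv)}{\beta(u,v)}=\omega^{Q(u+v)-Q(u)-Q(v)-C(u,v)-C(v,u)}=1 .
\]
So the second choice attains $3N$. For the first choice we may take $E_u=X^{u_1}Z^{u_2}$, and $Q$ vanishes on the axes. It attains $N$ and satisfies (a).

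It remains to attain $12$ under (e). We now work modulo $2N$, and let $H\subset SL(2,\ZZ_{2N})$ be generated by $\zeta$ and one map $w(u)=\lambda\bar u$ with $\lambda\bar\lambda=-1$. Its twelve elements $\pm\zeta^j$ and $\pm\zeta^jw$ stay distinct modulo $N$.

By a line modulo $M$ we mean a cyclic subgroup of order $M$ in $\ZZ_M^2$. Each line modulo $N$ is the reduction of exactly two lines modulo $2N$, and $u$ and $u+Nv$ generate the same one if and only if $[u,v]$ is even. The group $H/\{\pm1\}$ permutes the lines modulo $N$ freely. Indeed, $\zeta^{\pm1}$ has no eigenvector modulo $2$, and an eigenvalue of $\zeta^jw$ would be a square root of $-1$ modulo $4$. We can therefore select one of the two lines above each line modulo $N$ in an $H$-invariant way.

Put $\eta(u)=1$ if $u$ generates a selected line or has two even components, and $\eta(u)=-1$ otherwise. By Eq.~(\ref{D}), $T_u=\eta(u)D_u$ depends only on $u$ modulo $N$. It satisfies $T_{au}=(T_u)^a$, so it belongs to the family of Ref.~\cite{cms} up to a shift of the origin. Its table
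\[
\beta(u,v)=\eta(u)\eta(v)\eta(u+v)\,e^{i\pi[u,v]/N}
\]
is invariant under $H$. After a shift of the origin, (a) holds as well.

Thus all three bounds are attained, and with Sec.~\ref{sec:odd} we have proved (A).

\section{The Wigner function for $n$ qubits}
\label{sec:qubits}

In this section $N=2$, so the $T_u$ are Hermitian and $T_u^2=1$. The value $\beta(u,v)$ is $\pm1$ if $[u,v]=0$ and $\pm i$ if $[u,v]=1$. The symbol $\EE$ denotes a uniform average, and the density of a subset is the fraction of points which it contains.

\subsection{The Fano operator covariant under the unitary group}
\label{sec:GU}

As in the theory of quantum codes \cite{crss}, we identify $V$ with $\FF_4^n$, where $\FF_4=\{0,1,\zeta,\bar\zeta\}$. Then $[u,v]$ is the trace to $\FF_2$ of the Hermitian form $\sum_ju_j\bar v_j$. Multiplication by $\zeta$ is a map $J$ with $J+J^*=1$, and $Q(u)=\sum_ju_j\bar u_j$ is the parity of the number ${\rm wt}(u)$ of nonzero components.

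We choose $\sigma_u=i^{Q(u)}$ with $Q(u)\in\{0,1\}$. Explicitly, $T_u$ is $(-1)^{\lfloor{\rm wt}(u)/2\rfloor}$ times the tensor product of the one-qubit operators $T_{u_j}$. The table (\ref{bilbeta}) is invariant under every symplectic map commuting with $J$. These maps form the unitary group $GU(n,2)$, whose order satisfies
\begin{equation}
2^{n^2}<|GU(n,2)|=2^{n^2}\prod_{j=1}^n\bigl(1-(-2)^{-j}\bigr)\le\tfrac32\,2^{n^2}.
\label{GUorder}
\end{equation}
If we take for $J$ the projection on the coordinate axis instead, the same construction gives covariance under $GL(n,2)$, the group of controlled-NOT circuits. Its order is less than $2^{n^2}$.

Condition (a) can be arranged for the unitary example. For even $n$, split $\FF_4^n$ into two subspaces $L,L'$ on each of which the Hermitian form vanishes. For odd $n$, do this in the orthogonal complement of a unit vector $e$, and add $\FF_2e$ to $L$ and $\FF_2\zeta e$ to $L'$. Equation~(\ref{bilbeta}) gives $\beta=1$ on $L\times L$ and on $L'\times L'$. A symplectic change of coordinates takes $L$ and $L'$ to the axes, and then (a) holds after a shift of the origin.

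\subsection{An upper bound for every $n$}

We now consider an arbitrary Wigner function. Fix $d\ne0$. Multiplying $T_dT_x=\beta(d,x)T_{x+d}$ by $T_d$, we get $\beta(d,x+d)=\beta(d,x)^{-1}$. So $\beta(d,x)$ takes the values $i$ and $-i$ equally often. Let $b_d$ be its average over the subspace $d^\perp=\{x:[d,x]=0\}$. For random $x$, the values $\pm i$ then have probability $1/4$ each, and the values $\pm1$ have probability $(1\pm b_d)/4$.

The numbers $b_d$ are small on average. For the Hermitian operator $A=\sum_uT_u$, the coefficient of $T_d$ in $A^2$ is $\sum_x\beta(d,x)^{-1}=4^nb_d/2$. Since ${\rm Tr}A^2=8^n$ and ${\rm Tr}A^4\le({\rm Tr}A^2)^2$, we obtain $2^n(16^n/4)\sum_{d\ne0}b_d^2\le64^n$, that is,
\begin{equation}
\sum_{d\ne0}b_d^2\le4\cdot2^n.
\label{bias}
\end{equation}

Let $H$ be a subgroup of $G$. We estimate its order by fixing random vectors one after another. Let $w_1,w_2,\dots$ be independent uniform vectors, and let $H_t$ be the subgroup fixing $w_1,\dots,w_t$. With probability one, $|H|$ is the product over $t\ge0$ of the orbit sizes $|H_tw_{t+1}|$. Taking the expectation of the logarithm and using its concavity, we get
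\begin{equation}
|H|\le\prod_{t\ge0}m_t,\qquad m_t=\EE|H_tw_{t+1}|=1+\sum_{d\ne0}\EE_v\pi_t(v,d),
\label{chain}
\end{equation}
where $\pi_t(v,d)$ is the probability that $v+d\in H_tv$.

If $v+d\in H_tv$, then $\beta(v+d,w)=\beta(v,w)$ for every $w$ in the span of $w_1,\dots,w_t$. Associativity of $T_dT_vT_w$ gives $\beta(d,v)\beta(v+d,w)=\beta(v,w)\beta(d,v+w)$. Hence the whole span lies in the set
\begin{equation}
S(v,d)=\{w:\ \beta(d,v+w)=\beta(d,v)\}.
\label{S}
\end{equation}
Its density is $1/4$ if $\beta(d,v)=\pm i$, and $(1\pm b_d)/4$ if $\beta(d,v)=\pm1$. The probability $\pi_t(v,d)$ is at most the $t$th power of this density, so
\[
\EE_v\pi_t(v,d)\le4^{-t}\left[\frac12+\frac{(1+b_d)^{t+1}+(1-b_d)^{t+1}}4\right]\le4^{-t}\left(1+2^{t-1}b_d^2\right).
\]
Summing over $d$ with Eq.~(\ref{bias}), we find
\begin{equation}
m_t\le1+4^{n-t}+2\cdot2^{n-t}=(1+2^{n-t})^2.
\label{mt}
\end{equation}
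Since $\prod_{j\ge1}(1+2^{-j})<2.385$, Eq.~(\ref{chain}) with $H=G$ gives
\[
|G|\le\prod_{j=-\infty}^n(1+2^j)^2\le\left(2\cdot2.385^2\right)^22^{n^2+n}<130\cdot2^{n^2+n}.
\]
Thus Eq.~(\ref{resB}) holds for every $n$.

\subsection{Properties of a large covariance group}
\label{sec:large}

From now on we assume
\begin{equation}
|G|\ge2^{n^2-n/5}.
\label{large}
\end{equation}
A quantity is called bounded if it is less than a constant independent of $n$ and of the Wigner function. We take $n$ sufficiently large in terms of the finitely many such constants which occur below.

Let $H\subset G$ have bounded index. We first show that the estimate of the last subsection cannot be improved much for $H$:

\vspace{2mm}
\noindent ($*$) {\it There is no set $\Omega\subset V\times V$ of density at most $3/8$ such that $\pi_t(v,d)\le5^{1-t}$ for all $t$ and all $(v,d)\notin\Omega$.}
\vspace{2mm}

\noindent Suppose that such a set exists. For $0\le b\le1$ we have
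\[
(1+b)^t\le1+tb+2^tb^2\le\tfrac98+(2t^2+2^t)b^2\le\tfrac98+4\cdot2^tb^2 .
\]
On $\Omega$ we combine this with $\pi_t\le4^{-t}(1+|b_d|)^t$ and Eq.~(\ref{bias}). The result is
\[
m_t\le1+\left[\tfrac{27}{64}+5\left(\tfrac45\right)^t\right]4^{n-t}+16\cdot2^{n-t}.
\]
The bracket is less than $0.43$ for $t\ge30$, and for $t<30$ we use Eq.~(\ref{mt}). Then $m_t\le0.43\cdot4^{n-t}(1+O(2^{t-n}))$ for $30\le t\le n$, and $m_t=1+O(2^{n-t})$ for $t>n$. Hence $|H|=O(0.43^n\,2^{n^2+n})=O(0.86^n\,2^{n^2})$. This contradicts Eq.~(\ref{large}), because $0.86<2^{-1/5}$.

We draw three conclusions from ($*$).

\vspace{2mm}
\noindent (I) {\it $H$ has no invariant subspace of bounded dimension except $0$, and none of bounded codimension except $V$.}

By taking orthogonal complements, it suffices to treat bounded dimension. The elements fixing such a subspace pointwise still form a subgroup of bounded index, so we may assume that $H$ fixes a vector $y\ne0$. Then $\pi_t$ vanishes outside the set $\Omega$ of pairs with $\beta(y,v+d)=\beta(y,v)$. The density of this set is
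\[
2\left(\frac14\right)^2+\left(\frac{1+b_y}4\right)^2+\left(\frac{1-b_y}4\right)^2\le\frac38,
\]
which contradicts ($*$).

\vspace{2mm}
\noindent (II) {\it The linear maps of $V$ commuting with $H$ form a space of dimension at most two.}

Suppose that $1,K_1,K_2$ are linearly independent and commute with $H$. An element of $H_t$ fixes $w_j$, $K_1w_j$ and $K_2w_j$ for $j\le t$. So $v+d\in H_tv$ requires each of these $w_j$ to be orthogonal to $d$, $K_1^*d$ and $K_2^*d$. If these three vectors are independent, then $\pi_t(v,d)\le8^{-t}$. Otherwise $d$ lies in the kernel of one of the seven nonzero combinations of $1,K_1^*,K_2^*$. Each combination commutes with $H$, so its image is invariant and has dimension at least five by (I). The exceptional vectors $d$ thus have density at most $7/32$, which contradicts ($*$).

\vspace{2mm}
\noindent (III) {\it Put $\varepsilon=1/100$. For more than $3/8$ of all $d$, the function $x\mapsto\beta(d,x)$ has a Fourier coefficient of modulus at least $\varepsilon$.}

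Fourier coefficients are normalized as averages. Suppose that all of them are less than $\varepsilon$ in modulus for a given $d$, which must then be nonzero. The function $F(w)=\beta(d,v+w)/\beta(d,v)$ takes the values $\pm1$ on $d^\perp$, and $S(v,d)$ is the part of $d^\perp$ where $F=1$. Each Fourier coefficient $\tilde F(\chi)$ on the group $d^\perp$ is a sum of two coefficients on $V$, so $|\tilde F(\chi)|\le2\varepsilon$. Also $\sum_\chi\tilde F(\chi)^2=1$. Let $\mu$ be the mean of $F$ on $d^\perp$. The probability that $w$, $w'$ and $w+w'$ all lie in $S(v,d)$ is
\[
\frac1{32}\Bigl[1+3\mu+3\mu^2+\sum_\chi\tilde F(\chi)^3\Bigr]\le\frac{1+8\varepsilon+12\varepsilon^2}{32}<\frac1{25}.
\]
Grouping $w_1,\dots,w_t$ in pairs, we get $\pi_t(v,d)\le25^{-\lfloor t/2\rfloor}\le5^{1-t}$ for every $v$. So (III) follows from ($*$).

\subsection{Determination of the covariance group}

We now recover a bilinear form from (III), first approximately and then exactly.

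Write $T_u=s(u)X^{u_1}Z^{u_2}$, where $s(u)\in\{\pm1,\pm i\}$. For fixed $d$, the function $\beta(d,x)$ is $s(x)\overline{s(x+d)}$ times a character of $x$ and a constant phase. Hence (III) is a lower bound for the third Gowers norm of $s$:
\[
\|s\|_{U^3}^8=\EE_d\sum_\chi\Bigl|\EE_xs(x)\overline{s(x+d)}\chi(x)\Bigr|^4\ge\tfrac38\varepsilon^4.
\]
We use Samorodnitsky's inverse theorem \cite{sam}: {\it for every $\alpha>0$ there is an $\alpha'>0$ such that, for every $l$ and every $f:\FF_2^l\to\{\pm1\}$ with $\|f\|_{U^3}\ge\alpha$, some polynomial $\phi$ of degree at most two has $\EE f(-1)^\phi\ge\alpha'$.}

The real and imaginary parts of $(1+i)s$ take the values $\pm1$. By the triangle inequality, one of them has norm at least $\|s\|_{U^3}/\sqrt2$. So $|\EE s(-1)^\phi|\ge c$ for some such $\phi$ and an absolute constant $c>0$. We may assume $\phi(0)=0$. Absorbing $(-1)^\phi$ into the operators and redefining $s$, we get
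\begin{equation}
T_u=s(u)E_u,\qquad E_uE_v=(-1)^{C(u,v)}E_{u+v},\qquad|\EE s|\ge c,
\label{approx}
\end{equation}
with $C$ bilinear. As in Sec.~\ref{sec:bil}, $C(u,v)=[u,Jv]$ with $J+J^*=1$.

Next we show that a subgroup of bounded index almost preserves $C$. For $g\in G$, put $C^g(u,v)=C(gu,gv)$ and $\psi_g(u)=s(gu)/s(u)$. For $g,h\in G$, Eq.~(\ref{G}) shows that $\psi=\psi_g\overline{\psi_h}$ satisfies
\[
\psi(u+v)=\psi(u)\psi(v)(-1)^{B(u,v)},\qquad B=C^g+C^h.
\]
Therefore
\[
|\EE\psi|^2=\EE_v\psi(v)\EE_u(-1)^{B(u,v)}\le2^{-{\rm rank}\,B}.
\]
Fix a constant $r$ with $2^{-r/2}\le c^2/2$. Suppose that $C^{g_1},\dots,C^{g_l}$ have pairwise differences of rank greater than $r$. Since $\EE s\psi_g=\EE s$ for every $g$, the Schwarz inequality gives
\[
l^2c^2\le\EE\Bigl|\sum_{j=1}^l\psi_{g_j}\Bigr|^2\le l+l^2c^2/2 ,
\]
so $l\le M=\lfloor2/c^2\rfloor$.

Form a graph on the set $\{C^g:g\in G\}$ by joining two forms whose difference has rank at most $r$. It has no $M+1$ pairwise nonadjacent vertices. So it has at most $M$ components, and any shortest path has fewer than $2M$ edges. The group $G$ permutes the components. Let $H$ be the kernel of this action. It is a normal subgroup of index at most $M!$, and
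\begin{equation}
{\rm rank}(hJh^{-1}+J)={\rm rank}(C^h+C)\le2Mr\qquad(h\in H).
\label{almost}
\end{equation}

We now correct $J$ to a map which commutes with $H$. We use the principle that an almost invariant subspace is close to an invariant one \cite{wagner,kp,pr}, and include a short proof of the finite case needed here. For subspaces $A,B$ of $V\oplus V$, put
\[
{\rm dist}(A,B)=\dim(A+B)-\dim(A\cap B)=2\dim(A+B)-\dim A-\dim B.
\]
Let $\Lambda=\{(u,Ju):u\in V\}$, let $H$ act on both summands, and put $\Phi(A)=\sum_{h\in H}{\rm dist}(A,h\Lambda)$. Since $(A\cap A')+B\subset(A+B)\cap(A'+B)$, we have
\[
\Phi(A\cap A')+\Phi(A+A')\le\Phi(A)+\Phi(A').
\]
So the sum of two minimizers of $\Phi$ is a minimizer. The sum $\Lambda_0$ of all minimizers is then an $H$-invariant minimizer. The distance between the graphs of two maps is twice the rank of their difference, so Eq.~(\ref{almost}) gives
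\[
{\rm dist}(\Lambda_0,\Lambda)=\Phi(\Lambda_0)/|H|\le\Phi(\Lambda)/|H|\le4Mr.
\]

It follows that $\Lambda_0\cap(0\oplus V)$ has bounded dimension, and that the projection of $\Lambda_0$ on the first summand has bounded codimension. Both are $H$-invariant, so by (I) they are $0$ and $V$. Hence $\Lambda_0$ is the graph of a linear map $J_0$ which commutes with $H$, and $J_0+J$ has bounded rank. The map
\[
J_0+J_0^*+1=(J_0+J)+(J_0+J)^*
\]
also commutes with $H$ and has bounded rank, so it vanishes by (I). We have obtained $J_0+J_0^*=1$.

By (II), the only maps commuting with $H$ are $0$, $1$, $J_0$ and $J_0^*=J_0+1$. The map $J_0J_0^*=J_0^2+J_0$ is one of them and equals its own adjoint, so it is $0$ or $1$.

If it is $0$, then $J_0$ is a projection whose image and kernel are complementary isotropic subspaces. Its centralizer in the symplectic group is a conjugate of $GL(n,2)$. If it is $1$, then $J_0$ makes $V$ a vector space over $\FF_4$, and the symplectic product is the trace of a nondegenerate Hermitian form. The centralizer is then a conjugate of $GU(n,2)$.

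Since $H$ is normal, each element of $G$ conjugates $J_0$ to $J_0$ or to $J_0+1$. Let $G^+$ be the subgroup commuting with $J_0$. By Eqs.~(\ref{GUorder}) and (\ref{large}), its index in the centralizer is at most $3\cdot2^{n/5}$. For large $n$, every proper subgroup of $GL(n,2)$ or of $SU(n,2)$ has index at least $2^n-1$ (Ref.~\cite{kl}, Theorem 5.2.2). Hence $G^+$ contains $GL(n,2)$ in the first case and $SU(n,2)$ in the second.

Finally we show that $G=G^+$. Suppose that $g\in G$ conjugates $J_0$ to $J_0+1$. It preserves the quadratic form $[u,J_0u]$. Both $GL(n,2)$ and $SU(n,2)$ are transitive on the vectors with $[u,J_0u]=1$. After multiplying $g$ by an element of $G^+$, we may therefore assume that it fixes such a vector $u$. Then $g$ exchanges $J_0u$ and $J_0u+u$, whose symplectic product is $1$. This contradicts Eq.~(\ref{swap}).

Thus, up to conjugation, $G$ is $GL(n,2)$ or lies between $SU(n,2)$ and $GU(n,2)$. The last two groups differ by index three, so there is no other group between them. The example of Sec.~\ref{sec:GU} satisfies Eq.~(\ref{large}) and attains the largest of these orders. This completes the proof of (B).

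\section{Summary and discussion}

We have replaced the nonexistence of a fully covariant Wigner function on an even lattice by sharp bounds on its covariance group. For one degree of freedom with $N=2^k\ge4$, correct marginals along all tilted lines are compatible with only twelve of the $3N^3/4$ linear canonical transformations. The result of Ref.~\cite{horibe} for even $N$ is a consequence, because full covariance together with (a) implies (e). For many qubits the largest covariance group is $GU(n,2)$. By Sec.~\ref{sec:odd}, the qubit result extends to $N=2m$ with $m$ odd, with an extra factor $|Sp(2n,\ZZ_m)|$ in the largest order.

One way to live without covariance is to change the Wigner function whenever a Clifford operation is applied \cite{wootters2,park}. Our results fix how many functions this requires. Up to a shift of the origin, a Wigner function is specified by its table $\beta$, so its orbit under the Clifford group has $|Sp(2n,\ZZ_N)|/|G|$ members. For $n=1$ and $N=2^k\ge4$, the smallest family closed under Clifford operations therefore has exactly $N^2/4$ members, or $N^3/16$ if the marginals along tilted lines must be correct. For large numbers of qubits it has $|Sp(2n,\ZZ_2)|/|GU(n,2)|$ members, and labeling them takes $n^2+n+O(1)$ bits.

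The restriction to large $n$ in the second part of (B) cannot simply be dropped. For three qubits, a fiducial state of the Hoggar lines has expectation value $\pm1/3$ for every nontrivial Pauli operator, and its stabilizer in the Clifford group has order $6048$ \cite{zhu2}. Choosing the sign of each $T_u$ to make this expectation value positive, we obtain $|G|\ge6048$, whereas $|GU(3,2)|=648$. We have not computed $n_0$, which depends on the constant in the inverse theorem. We also leave open the case where $n\ge2$ and $N$ is divisible by four.

\end{document}
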